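\documentclass[a4paper,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\spnewtheorem{invariant}[theorem]{Invariant}{\bfseries}{\itshape}

\newcommand{\pre}{\mathsf{Pre}}
\newcommand{\post}{\mathsf{Post}}
\newcommand{\pick}{\mathsf{Pick}}
\newcommand{\Fw}{\mathsf{Fw}}
\newcommand{\Bw}{\mathsf{Bw}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Trim}{\mathsf{Trim}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Near-Linear Symbolic Algorithms for Graphs and Markov Decision Processes with Fairness Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Model checking of graphs and Markov decision processes (MDPs) against strong fairness (Streett) objectives is a basic task in verification. Symbolic algorithms solve it by manipulating sets of vertices, and see the edges only through predecessor and successor operations. For $n$ vertices, $m$ edges and arbitrarily many Streett pairs, the best known bound on the number of these operations is $O(n\sqrt{m\log n})$. For the related problem of maximal end-component (MEC) decomposition it is $\widetilde O(n^{1.5})$, with $\widetilde O(\sqrt n)$ stored sets. We give deterministic algorithms for Streett objectives in graphs and MDPs, and for MEC decomposition, that use $O(n\log n)$ such operations and store $O(\log n)$ sets. This is within a logarithmic factor of the known $\Omega(n)$ lower bound. For MEC decomposition we also give a zero-error randomized algorithm with $O(n)$ expected operations, which is optimal.
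\end{abstract}

\section{Introduction}

This paper determines, up to a logarithmic factor, how many symbolic steps are needed to analyse graphs and MDPs with strong fairness objectives. We recall the problem and its history, and then state our results.

\para{Models and Specification.}
Graphs describe systems with nondeterministic choices, and MDPs add random choices. A Streett objective lists $k$ pairs of requests and grants. A run meets it if no pair is requested infinitely often but granted only finitely often. The task is to find the vertices from which the nondeterminism can be resolved so that the objective holds with probability~1.

\para{Explicit vs Symbolic Algorithms.}
State spaces are often too large to be listed. A symbolic algorithm therefore works with succinctly represented vertex sets, and accesses the edges through the operations $\pre$ and $\post$, which return the predecessors and successors of a set. Both the number of operations and the number of stored sets matter: with $n$ sets, one could copy the whole graph using $n$ calls to $\post$.

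\para{Previous Results.}
Strongly connected components (SCCs) can be computed in $O(n)$ symbolic steps~\cite{GPP08}, also with $O(\log n)$ sets~\cite{LSS23}; for bottom SCCs see~\cite{JJPP24}. Repeated SCC computation solves Streett objectives in $O(n\min(n,k))$ steps on graphs and $O(n^2\min(n,k))$ steps on MDPs. Chatterjee, Henzinger, Loitzenbauer, Oraee and Toman~\cite{CHLOT18} obtained $O(n\sqrt{m\log n})$ steps for both problems and $O(n\sqrt m)$ steps for MEC decomposition. They asked for further improvements and noted that no linear bound was known for MECs.

Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS21} then computed MECs with $\widetilde O(n^{2-\varepsilon})$ steps and $\widetilde O(n^{\varepsilon})$ sets, for any $0<\varepsilon\le 1/2$. The more recent MEC algorithm of Bansal and Singh~\cite{BS25} is fast in practice and has an $O(n^2)$ bound. For explicitly given inputs all three problems have randomized near-linear time algorithms~\cite{CDHS19}. These rest on a decremental SCC data structure~\cite{BPW19} that works on individual edges. The best symbolic lower bound is $\Omega(n)$~\cite{CDHL18}.

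\para{Our Contributions.}
Table~\ref{tab} summarizes the results.
\begin{itemize}
\item We solve graphs and MDPs with Streett objectives, as well as MEC decomposition, deterministically with $O(n\log n)$ steps and $O(\log n)$ sets.
\item We compute the MEC decomposition with $O(n)$ expected steps and $O(\log^2 n)$ sets. The output is always correct, and the number of steps is optimal up to a constant factor.
\end{itemize}
Both MEC bounds carry over to almost-sure reachability. The measure in~\cite{CHLOT18} is the number of $\pre/\post$ operations. Our bounds also count all other operations on sets, with one exception. As in~\cite{CHLOT18}, the Streett algorithms compare $O(n)$ candidate sets with the $k$ pairs, and each comparison takes $O(k)$ plain set operations and no $\pre/\post$ operation. Proposition~\ref{prp:pairs} makes this part near-linear in $n$ and the total size of the pairs.

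\begin{table}[t]
\caption{Numbers of $\pre/\post$ operations, and the space of the new algorithms.}\label{tab}
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{@{}lllll@{}}
\toprule
Problem & Previous & New & Sets & Reference\\
\midrule
Graphs with Streett & $O(n\sqrt{m\log n})$ \cite{CHLOT18} & $O(n\log n)$ & $O(\log n)$ & Thm.~\ref{thm:graphs}\\
MDPs with Streett & $O(n\sqrt{m\log n})$ \cite{CHLOT18} & $O(n\log n)$ & $O(\log n)$ & Thm.~\ref{thm:mdps}\\
MECs, deterministic & $\widetilde O(n^{1.5})$ \cite{CDHS21} & $O(n\log n)$ & $O(\log n)$ & Thm.~\ref{thm:mecdet}\\
MECs, randomized & $\widetilde O(n^{1.5})$ \cite{CDHS21} & $O(n)$ expected & $O(\log^2 n)$ & Thm.~\ref{thm:mecrand}\\
\bottomrule
\end{tabular}
\end{table}

\para{Technical Contributions.}
We keep the established scheme of finding a small top or bottom SCC and charging the work to its vertices~\cite{HT96,CH14,CHL15,CHLOT18}. The lock-step search of~\cite{CHLOT18} runs a separate search from each candidate vertex. We handle all candidates together.
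\begin{itemize}
\item \emph{Elimination search.} Candidates eliminate one another according to the bits of their names, and a constant number of searches then tests all survivors at once. The bitwise elimination is the ruling-set technique of Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP89}. We add the joint test and a step that reduces the number of candidates in a directed graph. That step uses a small breadth-first layer, as do the separators in~\cite{CHILP16,CDHS21}.
\item \emph{Labels sent as delays.} A search of depth $O(\rho)$ can carry $\log\rho$ bits of a label if they are encoded in its start time. Together with cheap symbolic degree counters, this removes the logarithmic factor for MECs. Searches with random start times were used for graph decomposition in~\cite{MPX13}. We also use isolation by hashing~\cite{VV86} and small-bias sets~\cite{NN93}.
\end{itemize}

\section{Definitions}\label{sec:def}

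\subsection{Basic Problem Definitions}

\para{MDPs and Graphs.}
An MDP $P$ has a directed graph $G=(V,E)$ whose vertices are divided into player-1 vertices $V_1$ and random vertices $V_R$. At a player-1 vertex a strategy chooses the next vertex among the successors, possibly depending on the history. At a random vertex the next vertex is drawn from a fixed distribution whose support is the set of successors. A graph is an MDP with $V_R=\emptyset$. We assume that $n=|V|\ge2$ and that every vertex has a successor. Logarithms are binary.

\para{Objectives and Winning Sets.}
An infinite path satisfies the reachability objective for $T\subseteq V$ if it visits $T$. It satisfies the Streett objective for pairs $(L_i,U_i)_{1\le i\le k}$ of vertex sets if, for each $i$, it visits $L_i$ finitely often or $U_i$ infinitely often. The \emph{almost-sure winning set} contains the vertices from which some strategy satisfies the objective with probability~1. For graphs it is called the \emph{winning set}.

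\para{Symbolic Steps and Space.}
We use the operations of~\cite{CHLOT18}. They are
\begin{align*}
\pre(Z)&=\{v\mid (v,z)\in E\text{ for some }z\in Z\},\\
\post(Z)&=\{v\mid (z,v)\in E\text{ for some }z\in Z\},
\end{align*}
union, intersection, difference, equality and cardinality of vertex sets, and $\pick(Z)$, which returns an arbitrary vertex of $Z$. Each of these is one \emph{symbolic step}. Space is the largest number of sets stored at one time, apart from the input. MECs are reported one by one and need not be stored. Besides the sets, the algorithms in Table~\ref{tab} keep only polylogarithmically many machine words.

\para{Lower Bound.}
Computing SCCs, and solving graphs with a B\"uchi objective, both require $\Omega(n)$ $\pre/\post$ operations, even for bounded-error randomized algorithms~\cite{CDHL18}. The proof is a two-party simulation in which both parties know every computed set, so cardinality and $\pick$ do not affect it. A B\"uchi objective is a single Streett pair $(V,T)$, and the SCCs of a graph are its MECs once self-loops are added. The bound therefore applies to every row of Table~\ref{tab}.

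\subsection{Basic Concepts related to Algorithmic Solution}

\para{Distances and SCCs.}
For $S\subseteq V$ let $\dist_S$ be the directed distance in the induced subgraph $G[S]$. For $Z\subseteq S$ put
\[
\Fw_S(Z,r)=\{v\in S\mid \dist_S(Z,v)\le r\},\quad
\Bw_S(Z,r)=\{v\in S\mid \dist_S(v,Z)\le r\}.
\]
Each takes $O(r+1)$ steps and $O(1)$ sets. A set $K\subseteq S$ is \emph{$r$-separated} if $\dist_S(c,c')>r$ for all ordered pairs of distinct $c,c'\in K$. An SCC of $G[S]$ is a \emph{bottom} (\emph{top}) SCC if no edge of $G[S]$ leaves (enters) it.

\para{End-Components.}
An \emph{end-component} is a set $X$ such that $G[X]$ is strongly connected and has an edge, and all successors of random vertices of $X$ lie in $X$. The maximal ones are the MECs; they are pairwise disjoint. Let
\[
\Bad(S)=\bigcup_{i:\,U_i\cap S=\emptyset}(L_i\cap S).
\]
An end-component $X$ is \emph{good} if $\Bad(X)=\emptyset$.

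\begin{lemma}[Good End-Components; see {\cite[Sect.~2.2]{CHLOT18}}]\label{lem:good}
The almost-sure winning set of a Streett objective equals the almost-sure winning set for reaching the union of all good end-components.
\end{lemma}

\para{Vertex Removal.}
Call $S$ \emph{trimmed} if each of its vertices has a successor in $S$ and each of its random vertices has all successors in $S$. Every bottom SCC of a trimmed set is an end-component. Let $\Trim(S)$ be the result of repeating
\[
S\gets (S\cap\pre(S))\setminus(V_R\cap\pre(V\setminus S))
\]
until nothing changes. This is the usual removal of a random attractor. The result is trimmed, and the cost is $O(1+|S\setminus\Trim(S)|)$. No iteration removes a vertex of an end-component contained in $S$.

\para{Bit Planes.}
We store a \emph{$q$-bit function} $f\colon Z\to\{0,\dots,2^q-1\}$ as $q$ sets, its \emph{planes}. The $j$-th plane contains the vertices $v$ for which bit $j$ of $f(v)$ is~1. A \emph{code} of $Z$ is such a function that is injective on $Z$. The following lemma is proved in Appendix~\ref{app:search}.

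\begin{lemma}[Bit Planes]\label{lem:planes}
\begin{enumerate}
\item[(a)] Sums and differences of $q$-bit functions, and the minimum with a constant, take $O(q)$ steps.
\item[(b)] With $O(2^q)$ steps and $O(q)$ sets, one can compute the planes of $f$ from the stream $f^{-1}(0),f^{-1}(1),\dots$, and also generate this stream from the planes.
\item[(c)] A code of $Z\neq\emptyset$ with at most $\log(2|Z|)$ bits can be computed with $O(|Z|)$ steps and $O(\log(2|Z|))$ sets.
\end{enumerate}
\end{lemma}

\section{Symbolic Divide-and-Conquer with Elimination Search}\label{sec:search}

Our basic tool finds a bottom SCC of $G[S]$ at a cost close to the size of the smallest one. It needs no record of earlier deletions.

\para{Testing Many Candidates at Once.}
Let $K\subseteq S$ be a set of candidates and $r\ge1$. The procedure $\textsc{Filter}(S,K,r)$ computes
\begin{align*}
Q&=\Bw_S(K,r), & I&=K\setminus \Bw_S(S\setminus Q,r),\\
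F&=\Fw_S(I,r)\setminus\Fw_S(I,r-1), & Z&=I\setminus\Bw_S(F,r)
\end{align*}
in $O(r)$ steps and returns $(I,Z)$. When the candidates are far apart, the forward searches from the vertices of $I$ cannot meet. One joint search then shows which of them have stopped growing.

\begin{lemma}[Filter]\label{lem:filter}
\begin{enumerate}
\item[(a)] If $c\in K$ lies in a bottom SCC of $G[S]$ of diameter less than $r$, then $c\in Z$.
\end{enumerate}
If $K$ is $2r$-separated, then also:
\begin{enumerate}
\item[(b)] For each $c\in Z$, the set $\Fw_S(c,r)$ is a bottom SCC of $G[S]$, and each of its vertices reaches $c$ within $r$ edges.
\item[(c)] If $Z=\emptyset$, then $|I|\le |S|/(r+1)$.
\end{enumerate}
\end{lemma}

\para{Eliminating Candidates.}
Procedure \textsc{Search} tries $r=1,2,4,\dots$. A candidate may be dropped whenever it reaches a candidate that stays, since this never removes the last candidate of a bottom SCC. Lines~\ref{l:for}--\ref{l:elim} apply this rule twice for each bit of a code. Afterwards $K$ is $2r$-separated.

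\begin{algorithm}[t]
\caption{$\textsc{Search}(S)$, given a code $g$ of $S\ne\emptyset$}
\begin{algorithmic}[1]
\State $K\gets S$
\For{$r=1,2,4,\dots$}
  \State \textbf{if} $|K|\le r$ \textbf{then} $f\gets$ a new code of $K$ \textbf{else} $f\gets g$\label{l:code}
  \For{each plane $B$ of $f$ and each $A\in\{B,V\setminus B\}$}\label{l:for}
    \State $K\gets K\setminus\bigl(A\cap\Bw_S(K\setminus A,2r)\bigr)$\label{l:elim}
  \EndFor
  \State $(I,Z)\gets\textsc{Filter}(S,K,r)$
  \State \textbf{if} $Z\neq\emptyset$ \textbf{then return} $\Fw_S(\pick(Z),r)$
  \State $J\gets$ a smallest one of the layers $\{v\in S\mid\dist_S(v,K)=i\}$, $0\le i\le r$\label{l:layer}
  \State $K\gets I\cup J$\label{l:renew}
\EndFor
\end{algorithmic}
\end{algorithm}

\para{Keeping the Codes Short.}
A separated set in a directed graph can be large. Lines~\ref{l:layer}--\ref{l:renew} replace it by a small set of candidates, which allows shorter codes in later rounds. This saves a logarithmic factor for Streett objectives.

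\begin{invariant}[Candidates]\label{inv:cand}
When round $r$ begins, $K\subseteq S$ meets every bottom SCC of $G[S]$, and $|K|\le4|S|/r$.
\end{invariant}

\para{Divide-and-Conquer.}
The procedure $\textsc{Split}(S)$ runs \textsc{Search} on $G[S]$ and on its reverse, alternating between them after each step, and returns the first answer. The proofs for this section are in Appendix~\ref{app:search}.

\begin{theorem}[Elimination Search]\label{thm:search}
Let $1\le|S|\le N\le n$, and let a code of $S$ with at most $\log(2N)$ bits be given. Both procedures use $O(\log n)$ sets.
\begin{enumerate}
\item[(a)] $\textsc{Search}(S)$ returns a bottom SCC of $G[S]$. If some bottom SCC has at most $s\le N$ vertices, it takes $O(s\log(4N/s))$ steps.
\item[(b)] $\textsc{Split}(S)$ returns a top or bottom SCC $C$ of $G[S]$. It takes $O(N)$ steps if $C=S$. Otherwise it takes $O(s\log(4N/s))$ steps, where $s=\min(|C|,|S\setminus C|)$.
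\end{enumerate}
\end{theorem}

\section{Graphs with Streett Objectives}\label{sec:graphs}

\noindent\textbf{Basic Symbolic Algorithm.}
The classical method deletes the bad vertices of each SCC and decomposes the remainder again. A decomposition can cost $\Theta(n)$ steps while separating only a few vertices.

\smallskip\noindent\textbf{Improved Symbolic Algorithm.}
Procedure \textsc{Good} separates one SCC at a time. It recurses on the smaller side of the split and then continues with the larger side. Good end-components are collected in a global set $W$, which is initially empty. We state the procedure for MDPs, since Section~\ref{sec:mdps} uses it unchanged.

\begin{algorithm}[t]
\caption{$\textsc{Good}(S)$}
\begin{algorithmic}[1]
\State compute a code of $S$, to be used by all splits of this call
\Loop
  \State $S\gets\Trim(S)$; \textbf{if} $S=\emptyset$ \textbf{then return}
  \State $B\gets\Bad(S)$
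  \If{$B\ne\emptyset$}
    \State $S\gets S\setminus B$
  \Else
    \State $C\gets\textsc{Split}(S)$
    \State \textbf{if} $C=S$ \textbf{then} add the vertices of $S$ to $W$ and \textbf{return}
    \State $X\gets$ a smaller one of $C$ and $S\setminus C$
    \State $S\gets S\setminus X$; $\textsc{Good}(X)$
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\para{Bound on Symbolic Steps.}
A vertex that passes from a call on $N$ vertices to a call on $s\le N/2$ vertices pays $O(\log(N/s))$. These payments telescope to $O(\log n)$. The proofs are in Appendix~\ref{app:graphs}.

\begin{lemma}[Computing Good End-Components]\label{lem:goodalg}
After $\textsc{Good}(V)$, the set $W$ is the union of all good end-components. The call evaluates $\Bad$ at most $3n$ times, takes $O(n\log n)$ further steps, and uses $O(\log n)$ sets.
\end{lemma}

For a graph it remains to compute $\Bw_V(W,n)$, which is the winning set by Lemma~\ref{lem:good}. This gives the following theorem.

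\begin{theorem}[Improved Algorithm for Graphs]\label{thm:graphs}
The winning set of a graph with a Streett objective can be computed deterministically with $O(\log n)$ sets, using $O(n\log n)$ symbolic steps in addition to $O(n)$ evaluations of $\Bad$. In particular, $O(n\log n)$ $\pre/\post$ operations suffice for every $m$ and $k$.
\end{theorem}

A direct evaluation of $\Bad$ takes $O(k)$ set operations. For sparse pairs one can do better.

\begin{proposition}\label{prp:pairs}
Let $b=\sum_i(|L_i|+|U_i|)$. With $O(k)$ additional sets, all evaluations of $\Bad$ in $\textsc{Good}(V)$ together take $O(n+k+b\log n\log(2k))$ steps.
\end{proposition}

\section{Symbolic MEC Decomposition}\label{sec:mec}

Both of our algorithms follow a known scheme (cf.~\cite{CH14}). Start with $S=V$. While $S\neq\emptyset$, report one or more bottom SCCs of $G[S]$, and replace $S$ by $\Trim(S\setminus Y)$, where $Y$ is their union. The proofs for this section are in Appendix~\ref{app:mec}.

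\smallskip\noindent\textbf{Deterministic Algorithm.}
We compute one code of $V$ and take $Y=\textsc{Search}(S)$ in every iteration.

\begin{theorem}[Deterministic Algorithm for MECs]\label{thm:mecdet}
The MEC decomposition of an MDP with $\mu$ MECs can be computed deterministically with $O(n\log(2\mu))=O(n\log n)$ symbolic steps and $O(\log n)$ sets.
\end{theorem}

\noindent\textbf{Randomized Algorithm.}
The logarithm above is the price of telling the candidates apart. We avoid it by using fewer candidates and comparing them faster.

\para{Few Candidates.}
As observed in earlier work~\cite{HT96,CHLOT18}, a new bottom SCC contains a vertex that has lost an outgoing edge. If the SCC has at most $r$ vertices, then this vertex has at most $r$ successors left. A vertex can be in this situation only $O(r)$ times. Let $\deg_S(v)$ be the number of successors of $v$ in $S$.

\begin{lemma}[Degree Counters]\label{lem:low}
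Let $S$ start as $V$ and lose vertices over time. With $O(n)$ steps in total and $O(\log^2n)$ sets one can maintain counters that yield, in $O(1)$ steps for any power of two $r<n$, a set $\Low_r$ with
\[
\{v\in S\mid\deg_S(v)\le r\}\subseteq\Low_r\subseteq\{v\in S\mid\deg_S(v)<2r\}.
\]
\end{lemma}

\para{Fast Comparison.}
We sample vertices so that a given small bottom SCC has a constant chance of containing exactly one sample. Every sample starts a backward search after a random delay. A vertex that reaches only one sample recovers that delay by comparing its arrival times with and without delays. Candidates that see two different values are discarded, and \textsc{Filter} tests the samples near the others.

\begin{lemma}[Probe]\label{lem:probe}
After a preprocessing of $O(n)$ steps, there is a randomized procedure $\textsc{Probe}(S,K,r)$, for $K\subseteq S\subseteq V$ and a power of two $2\le r<n$, with the following properties.
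\begin{enumerate}
\item[(a)] It reports distinct bottom SCCs of $G[S]$, possibly none, and returns their union $Y$.
\item[(b)] It takes $O(r+|K|/r^2+|Y|)$ steps and uses $O(\log n)$ sets.
\item[(c)] Each bottom SCC that meets $K$ and has at most $r$ vertices is reported with probability at least $3/4$.
\end{enumerate}
\end{lemma}

Algorithm \textsc{MECRand} combines the two lemmas. Every call of \textsc{Probe} uses fresh random bits. An SCC that is missed at one value of $r$ gets another chance at the next.

\begin{algorithm}[t]
\caption{\textsc{MECRand}}
\begin{algorithmic}[1]
\State $S\gets V$; compute a code of $V$; initialize the counters and \textsc{Probe}
\While{$S\ne\emptyset$}
  \State $Y\gets\emptyset$; $r\gets1$
  \While{$Y=\emptyset$}
    \State $r\gets 2r$
    \If{$r\ge n$}
      \State $Y\gets\textsc{Search}(S)$; report $Y$
    \Else
      \State $K\gets\Low_r$
      \State \textbf{if} $S_r$ has been assigned before \textbf{then} $K\gets K\cap\pre(S_r\setminus S)$
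      \State $S_r\gets S$; $Y\gets\textsc{Probe}(S,K,r)$
    \EndIf
  \EndWhile
  \State $S\gets\Trim(S\setminus Y)$; update the counters
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Optimal Algorithm for MECs]\label{thm:mecrand}
Algorithm \textsc{MECRand} always reports exactly the MECs. It takes $O(n)$ symbolic steps in expectation and uses $O(\log^2n)$ sets.
\end{theorem}

\section{MDPs with Streett Objectives}\label{sec:mdps}

Lemma~\ref{lem:goodalg} already covers MDPs. By Lemma~\ref{lem:good}, it remains to compute the vertices from which $W$ can be reached almost surely. One MEC decomposition suffices for this, if the play is allowed to restart anywhere after it reaches the target (see Appendix~\ref{app:mdps}).

\begin{proposition}\label{prp:reach}
The almost-sure winning set of a reachability objective can be computed deterministically with $O(n\log n)$ steps and $O(\log n)$ sets, and with zero error in $O(n)$ expected steps and $O(\log^2 n)$ sets.
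\end{proposition}

Running $\textsc{Good}(V)$ and then the deterministic algorithm of Proposition~\ref{prp:reach} with target $W$ gives our main result.

\begin{theorem}[Improved Algorithm for MDPs]\label{thm:mdps}
The almost-sure winning set of an MDP with a Streett objective can be computed deterministically with $O(\log n)$ sets, using $O(n\log n)$ symbolic steps in addition to $O(n)$ evaluations of $\Bad$. In particular, $O(n\log n)$ $\pre/\post$ operations suffice for every $m$ and $k$.
\end{theorem}

\section{Conclusion}

Streett objectives in graphs and MDPs can be solved with $O(n\log n)$ $\pre/\post$ operations in logarithmic symbolic space, and the randomized symbolic complexity of MEC decomposition is $\Theta(n)$. We leave open whether the factor $\log n$ can be removed, in polylogarithmic space, for Streett objectives or for deterministic MEC decomposition. Our results concern the standard unit-cost model. We have not implemented the algorithms, and their practical cost will depend on the size of the representations of the intermediate sets.

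\begin{thebibliography}{99}
\bibitem{AGLP89} Awerbuch, B., Goldberg, A.V., Luby, M., Plotkin, S.A.: Network decomposition and locality in distributed computation. In: FOCS (1989)
\bibitem{BS25} Bansal, S., Singh, R.: INTERLEAVE: A faster symbolic algorithm for maximal end component decomposition. In: CAV (2025). arXiv:2505.20748
\bibitem{BPW19} Bernstein, A., Probst, M., Wulff-Nilsen, C.: Decremental strongly-connected components and single-source reachability in near-linear time. In: STOC (2019). arXiv:1901.03615
\bibitem{CDHL18} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Loitzenbauer, V.: Lower bounds for symbolic computation on graphs: Strongly connected components, liveness, safety, and diameter. In: SODA (2018). arXiv:1711.09148
\bibitem{CDHS19} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Svozil, A.: Near-linear time algorithms for Streett objectives in graphs and MDPs. In: CONCUR (2019). arXiv:1909.05539
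\bibitem{CDHS21} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Svozil, A.: Symbolic time and space tradeoffs for probabilistic verification. In: LICS (2021). arXiv:2104.07466
\bibitem{CH14} Chatterjee, K., Henzinger, M.: Efficient and dynamic algorithms for alternating B\"uchi games and maximal end-component decomposition. J. ACM 61(3) (2014)
\bibitem{CHL15} Chatterjee, K., Henzinger, M., Loitzenbauer, V.: Improved algorithms for parity and Streett objectives. arXiv:1410.0833
\bibitem{CHLOT18} Chatterjee, K., Henzinger, M., Loitzenbauer, V., Oraee, S., Toman, V.: Symbolic algorithms for graphs and Markov decision processes with fairness objectives. In: CAV (2018). arXiv:1804.00206
\bibitem{CHILP16} Chechik, S., Hansen, T.D., Italiano, G.F., {\L}\k{a}cki, J., Parotsidis, N.: Decremental single-source reachability and strongly connected components in $\widetilde O(m\sqrt n)$ total update time. In: FOCS (2016)
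\bibitem{GPP08} Gentilini, R., Piazza, C., Policriti, A.: Symbolic graphs: Linear solutions to connectivity related problems. Algorithmica 50(1) (2008)
\bibitem{HT96} Henzinger, M., Telle, J.A.: Faster algorithms for the nonemptiness of Streett automata and for communication protocol pruning. In: SWAT (1996)
\bibitem{JJPP24} Jakobsen, A.B., J{\o}rgensen, R.S.M., van de Pol, J., Pavlogiannis, A.: Fast symbolic computation of bottom SCCs. In: TACAS (2024)
\bibitem{LSS23} Larsen, C.A., Schmidt, S.M., Steensgaard, J., Jakobsen, A.B., van de Pol, J., Pavlogiannis, A.: A truly symbolic linear-time algorithm for SCC decomposition. In: TACAS (2023)
\bibitem{MPX13} Miller, G.L., Peng, R., Xu, S.C.: Parallel graph decompositions using random shifts. In: SPAA (2013)
\bibitem{NN93} Naor, J., Naor, M.: Small-bias probability spaces: Efficient constructions and applications. SIAM J. Comput. 22(4) (1993)
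\bibitem{VV86} Valiant, L.G., Vazirani, V.V.: NP is as easy as detecting unique solutions. Theor. Comput. Sci. 47 (1986)
\end{thebibliography}

\section*{Appendix}
\appendix

\section{Details of Sections~\ref{sec:def} and~\ref{sec:search}: Elimination Search}\label{app:search}

\begin{proof}[of Lemma~\ref{lem:planes}]
(a) These operations have Boolean circuits of size $O(q)$. A gate is evaluated at all vertices at once by $O(1)$ set operations.

(b) Traverse depth-first the complete binary tree with leaves $0,\dots,2^q-1$. With each node associate the set of vertices whose value is a leaf below it. To generate the stream, obtain the sets of the two children of a node by splitting its set along the appropriate plane. To compute the planes, obtain the set of a node as the union of the sets of its children, and add the set of each right child of height $j$ to plane $j$. Each node costs $O(1)$ steps, and $O(1)$ sets are stored per level.

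(c) Let $q=\max(1,\lceil\log|Z|\rceil)$. Produce the singletons of $Z$ with $\pick$, pad the stream with empty sets, and apply~(b).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:filter}]
(a) Let $C$ be the bottom SCC of $c$. Every vertex reachable from $c$ in $G[S]$ lies in $C$, and $C\subseteq Q$. Hence $c\in I$. Also $C\subseteq\Fw_S(c,r-1)$, so $C\cap F=\emptyset$ and $c\in Z$.

Now let $K$ be $2r$-separated. Take $c\in I$ and $u\in\Fw_S(c,r)$. Then $u\in Q$, so $u$ reaches some $c'\in K$ within $r$ edges. Since $\dist_S(c,c')\le2r$, we have $c'=c$. Thus
\begin{equation}\label{eq:back}
\dist_S(u,c)\le r\qquad\text{for all }c\in I\text{ and }u\in\Fw_S(c,r).
\end{equation}
It follows that the balls $\Fw_S(c,r)$, $c\in I$, are pairwise disjoint: a common vertex would put two centres within distance $2r$.

(b) Let $c\in Z$ and suppose that $\dist_S(c,u)=r$ for some $u$. By disjointness, $u\notin\Fw_S(I,r-1)$. Then $u\in F$ and $c\in\Bw_S(F,r)$, a contradiction. So no vertex is at distance exactly $r$ from $c$, and the ball contains everything reachable from $c$. By~\eqref{eq:back} it is a bottom SCC with the stated property.

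(c) Suppose that the ball of some $c\in I$ has at most $r$ vertices. Then no vertex is at distance $r$ from $c$, so the ball is again a bottom SCC. Its diameter is less than $r$, and (a) gives $c\in Z$. If $Z=\emptyset$, the disjoint balls therefore have at least $r+1$ vertices each.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:search}]
\textbf{Elimination.}
Suppose that an execution of line~\ref{l:elim} removes a vertex $c$ of a bottom SCC $C$. Then $c$ reaches a vertex of $K\setminus A$. That vertex lies in $C$ and is kept in this execution. So $K$ continues to meet $C$.

Let $c\ne c'$ both survive the loop. They differ in some plane of $f$, so in one execution $c\in A$ and $c'\notin A$. Since $c$ was kept, $\dist_S(c,c')>2r$. Hence \textsc{Filter} receives a $2r$-separated set.

\smallskip\noindent\textbf{Invariant~\ref{inv:cand}.}
It holds for $r=1$. Assume that it holds for round $r$ and that this round ends with $Z=\emptyset$. Let $K$ be the set passed to \textsc{Filter}, let $C$ be a bottom SCC, and let $c\in K\cap C$.

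If $c\notin I$, then $c$ reaches a vertex $u\notin Q$. We have $u\in C$ and $r<\dist_S(u,K)<\infty$. A shortest path from $u$ to $K$ stays in $C$ and visits each of the layers $0,\dots,r$. So $J$ meets $C$. In either case $I\cup J$ meets $C$.

The layers are disjoint, so $|J|\le|S|/(r+1)$. With Lemma~\ref{lem:filter}(c) we get $|I\cup J|\le2|S|/(r+1)\le4|S|/(2r)$, as required for round $2r$.

\smallskip\noindent\textbf{Correctness.}
Any returned set is a bottom SCC by Lemma~\ref{lem:filter}(b). Let $r^*$ be the least power of two with $r^*\ge s$. A bottom SCC with at most $s$ vertices has diameter less than $r^*$. By the invariant and Lemma~\ref{lem:filter}(a), the procedure returns in round $r^*$ at the latest.

\smallskip\noindent\textbf{Bound on symbolic steps.}
In each round $r\le r^*<2N$, so $\log(4N/r)\ge1$. We claim that $f$ has at most $2\log(4N/r)$ bits.
\begin{itemize}
\item If $|K|\le r$, the new code costs $O(r)$ steps and has at most $\log(2|K|)\le\log(8N/r)\le2\log(4N/r)$ bits.
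\item Otherwise $r<|K|\le4N/r$. Then $(4N/r)^2>4N$, and $g$ has at most $\log(2N)\le2\log(4N/r)$ bits.
\end{itemize}
So round $r$ takes $O(r\log(4N/r))$ steps. The total is of order
\[
\sum_{i\ge0}\frac{r^*}{2^i}\Bigl(\log\frac{4N}{r^*}+i\Bigr)=O\Bigl(s\log\frac{4N}{s}\Bigr).
\]
Apart from the codes and their construction, $O(1)$ sets are stored. This proves~(a).

For (b), the search in the reverse graph exchanges $\pre$ and $\post$ and finds a top SCC. If $C=S$, apply (a) with $s=N$. If $C\ne S$ is a bottom SCC, then no edge of $G[S]$ enters $S\setminus C$, so this set contains a top SCC of $G[S]$. The case of a top SCC $C$ is symmetric. Thus both $C$ and $S\setminus C$ contain a top or bottom SCC, and (a) applies to one of the two searches with $s=\min(|C|,|S\setminus C|)$. Alternation costs a factor of two.\qed
\end{proof}

\section{Details of Section~\ref{sec:graphs}: Graphs with Streett Objectives}\label{app:graphs}

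\begin{proof}[of Lemma~\ref{lem:goodalg}]
\textbf{Correctness.}
Each iteration returns or shrinks $S$, and recursive calls have smaller arguments. So the procedure terminates. A set added to $W$ is nonempty, trimmed and strongly connected, and has no bad vertex. It is therefore a good end-component.

Conversely, let $M\subseteq S$ be a good end-component. Trimming preserves $M\subseteq S$. If $U_i\cap S=\emptyset$, then $U_i\cap M=\emptyset$ and hence $L_i\cap M=\emptyset$. So deleting $\Bad(S)$ also preserves $M\subseteq S$. In a split, $M$ lies inside the SCC $C$ or is disjoint from it. It thus stays in $S$ or passes entirely to the recursive call. A call ends only when $S$ is empty or has been added to $W$. By induction on the size of the argument, $M$ ends up in $W$.

\smallskip\noindent\textbf{Symbolic steps analysis.}
Each evaluation of $\Bad$ is followed by a permanent deletion of vertices, an addition of new vertices to $W$, or a split into two nonempty parts that are never merged again. Each of these happens at most $n$ times.

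Consider a call whose argument has $N$ vertices. It makes at most $N+1$ iterations. Its code, its trimming, its other set operations and a final split with $C=S$ take $O(N)$ steps. We charge $O(1)$ to each vertex of the argument. Every other split starts a call on a set $X$ of size $s\le N/2$ and takes $O(s\log(4N/s))$ steps by Theorem~\ref{thm:search}(b). We charge $O(\log(4N/s))$ to each vertex of $X$.

The calls whose argument contains a given vertex form a chain, with sizes $n=N_0,N_1,\dots,N_t$ and $N_j\le N_{j-1}/2$. Hence $t\le\log n$, and the charge of the vertex is of order
\[
t+1+\sum_{j=1}^t\log\frac{4N_{j-1}}{N_j}\le 3t+1+\log n=O(\log n).
\]

\smallskip\noindent\textbf{Space.}
All calls keep their codes in the same $\lceil\log n\rceil$ planes. A call with a $q$-bit code writes it into the first $q$ planes, changing them only on its argument, and reads only these planes. The current sets $S$ of all suspended calls are disjoint from this argument, so their codes stay valid. Each of the $O(\log n)$ suspended calls stores $O(1)$ further sets, and the running call uses $O(\log n)$ temporary sets.\qed
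\end{proof}

\begin{proof}[of Proposition~\ref{prp:pairs}]
Build a balanced binary tree with leaves $L_1,\dots,L_k$ in which each inner node stores the union of its children. Do the same for $U_1,\dots,U_k$. This takes $O(k)$ steps and sets. Let $b(X)=\sum_i(|L_i\cap X|+|U_i\cap X|)$. By descending only into nodes that meet $X$, we can list all $i$ with $L_i\cap X\ne\emptyset$, or all $i$ with $U_i\cap X\neq\emptyset$, in $O(1+b(X)\log(2k))$ steps.

In the first evaluation of $\Bad(S)$ in a call, test only the pairs with $L_i\cap S\ne\emptyset$. In a later one, let $S'$ be the argument of the previous evaluation in the same call. Then $S\subseteq S'\setminus\Bad(S')$. If $L_i$ meets $S$, then $U_i$ therefore meets $S'$. So a pair can contribute to $\Bad(S)$ only if $U_i$ meets $S'\setminus S$, and we test only these pairs.

The sets $S'\setminus S$ within one call are disjoint. A call with argument $X$ thus spends $O(b(X)\log(2k))$ steps, plus $O(1)$ per evaluation. Each vertex lies in at most $1+\log n$ arguments, which gives the bound.\qed
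\end{proof}

\section{Details of Section~\ref{sec:mec}: Symbolic MEC Decomposition}\label{app:mec}

\subsection{Deterministic Algorithm}

\begin{lemma}\label{lem:scheme}
However the bottom SCCs are chosen, the scheme of Section~\ref{sec:mec} reports each MEC once and reports nothing else. Trimming takes $O(n)$ steps in total.
\end{lemma}

\begin{proof}
We show by induction that $S$ is trimmed, contains all unreported MECs, and is disjoint from the reported ones. This holds for $S=V$. A bottom SCC $C$ of $G[S]$ is an end-component. The MEC containing it meets $S$, so it is unreported and contained in $S$. Being strongly connected, it equals $C$. The MECs that remain unreported are disjoint from $Y$, and so they lie in $\Trim(S\setminus Y)$. Each iteration removes a vertex, and at the end $S=\emptyset$. The cost of trimming is charged to the removed vertices.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mecdet}]
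Let the MECs have sizes $s_1,\dots,s_\mu$, with sum $\sigma\le n$. By Theorem~\ref{thm:search}(a) with $N=n$, the search that returns the $i$-th MEC takes $O(s_i\log(4n/s_i))$ steps. By concavity,
\[
\sum_i s_i\log\frac{4n}{s_i}\le\sigma\log\frac{4n\mu}{\sigma}\le n\log(4\mu),
\]
where the last inequality holds because the middle term increases with $\sigma$ on $(0,n]$. The code and the trimming take $O(n)$ steps. Correctness is Lemma~\ref{lem:scheme}, and the space bound is that of \textsc{Search}.\qed
\end{proof}

\subsection{Degree Counters}

\begin{proof}[of Lemma~\ref{lem:low}]
Using $\pick$, process the deleted vertices one at a time as $x_1,x_2,\dots$. Let $\chi_i$ be the indicator function of $\pre(\{x_i\})$, and let $d_t=\deg_V-\sum_{i\le t}\chi_i$. Thus $d_t=\deg_S$ after $t$ deletions. Put $t_j=2^j\lfloor t/2^j\rfloor$. At time $t$ we store the planes of
\begin{align*}
c_j&=\min(d_{t_j},2^{j+1}) &&\text{for }0\le j\le\lceil\log n\rceil+1,\\
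\sigma_j&=\textstyle\sum_{t_{j+1}<i\le t_j}\chi_i &&\text{for each $j$ such that bit $j$ of $t$ is 1.}
\end{align*}
Both have at most $j+2$ bits, so $O(\log^2n)$ sets suffice.

\smallskip\noindent\textbf{Queries.}
For $r=2^j$ let $\Low_r=\{v\in S\mid c_j(v)<2r\}$. This is $S$ minus the top plane of $c_j$. The required inclusions follow from $d_t\le d_{t_j}<d_t+r$.

\smallskip\noindent\textbf{Updates.}
Let the time advance from $t-1$ to $t$, and let $2^e$ be the largest power of two dividing $t$. The values $t_j$ with $j>e$ do not change, $t_{e+1}=t-2^e$, and $t_j=t$ for $j\le e$. Set $\sigma_e=\chi_t+\sigma_0+\dots+\sigma_{e-1}$, discard $\sigma_0,\dots,\sigma_{e-1}$, and set
\[
c_j=\min(c_{e+1}-\sigma_e,\,2^{j+1})\qquad\text{for }j\le e.
\]
To check this, fix a vertex $v$. If $c_{e+1}(v)<2^{e+2}$, then $c_{e+1}(v)-\sigma_e(v)=d_t(v)$. Otherwise $d_t(v)\ge c_{e+1}(v)-\sigma_e(v)\ge3\cdot2^e\ge2^{j+1}$. In both cases $c_j(v)$ receives the correct value. The update takes $O((e+1)^2)$ steps by Lemma~\ref{lem:planes}(a). A given $e$ occurs at most $n/2^e$ times, so the total is $O(n)$.

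\smallskip\noindent\textbf{Initialization.}
We need $d_0=\deg_V$. Run the updates of the $\sigma_j$ alone over all vertices of $V$ in any order, and add up the $O(\log n)$ final sums. Computing $d_0$ in this way, and all $c_j$ from it, takes $O(n+\log^2n)=O(n)$ steps.\qed
\end{proof}

\subsection{The Procedure \textsc{Probe}}

We use the following case of the construction of Naor and Naor~\cite{NN93}. For every $w\ge1$ one can compute, in time polynomial in $w$, a multiset of $O(w)$ vectors $a\in\mathbb F_2^w$ such that, for every nonzero $x\in\mathbb F_2^w$, the fraction of them with $\langle a,x\rangle=1$ lies in $[1/4,3/4]$.

\begin{proof}[of Lemma~\ref{lem:probe}]
\textbf{Preprocessing.}
Compute a code $g$ of $V$ with $w=\lceil\log n\rceil$ bits. For each vector $a$ above, store the set $\{v\mid\langle a,g(v)\rangle=1\}$, which is a symmetric difference of planes of $g$. Call these $O(\log n)$ sets the \emph{pool}. The cost is $O(n+\log^2n)=O(n)$. For any two distinct vertices, a uniformly random pool set \emph{separates} them (contains exactly one of them) with probability in $[1/4,3/4]$.

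\smallskip\noindent\textbf{The procedure.}
If $K=\emptyset$, return $\emptyset$. Otherwise let $\ell=3\log(2|K|)$ and $Y=\emptyset$. For each $\rho=2^q$ with $2\le\rho\le r$, perform the following \emph{trial} 64 times, and finally return $Y$. All random choices are uniform and independent.
\begin{enumerate}
\item \emph{Sample.} Let $h=q+2$. For $i=1,\dots,h$, let $R_i$ be the symmetric difference of $h$ random pool sets, complemented with probability $1/2$. Put $R=S\cap R_1\cap\dots\cap R_h$.

\item \emph{Label.} Set $D=\emptyset$ and repeat the following $\lceil\ell/q\rceil$ times. Take $q$ random pool sets as the planes of a function $\tau\colon V\to\{0,\dots,\rho-1\}$. For $v\in S$ compute
\[
\alpha(v)=\min_{c\in R}\dist_S(v,c),\qquad
\beta(v)=\min_{c\in R}\bigl(\dist_S(v,c)+\tau(c)\bigr),
\]
where values above $2\rho-1$, including $\infty$, are replaced by $2\rho-1$. Let $\lambda=\tau$ on $R$, and $\lambda=(\beta-\alpha)\bmod\rho$ on $S\setminus R$. Add to $D$ every $v\in S$ that has a successor $u\in S$ with $\lambda(u)\ne\lambda(v)$.

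\item \emph{Filter.} Let $K_0=K\setminus\Bw_S(D,3\rho)$ and $K'=R\cap\Fw_S(K_0,\rho)$. Compute $(I,Z)=\textsc{Filter}(S,K',\rho)$.

\item \emph{Verify.} While $Z\setminus Y\ne\emptyset$, pick $c\in Z\setminus Y$ and compute $X=\Fw_S(c,\rho)$. If $\post(X)\cap S\subseteq X$ and $\Bw_X(c,\rho)=X$, report $X$ and add it to $Y$. Otherwise end the trial.
\end{enumerate}
A set that passes the test in step~4 is strongly connected and has no outgoing edge in $G[S]$. It is a bottom SCC, and it is new because $c\notin Y$. This proves~(a).

\smallskip\noindent\textbf{Symbolic steps analysis.}
Step~1 takes $O(q^2)=O(\rho)$ steps, and step~3 takes $O(\rho)$ steps. In step~4 we stop each search as soon as it no longer grows. A successful test then takes $O(|X|)$ steps. There is at most one unsuccessful test per trial, and it takes $O(\rho)$ steps.

Consider one repetition in step~2. Put $A_{-1}=\emptyset$. For $0\le t\le2\rho-2$, the sets $A_t=\{v\in S\mid\beta(v)\le t\}$ satisfy
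\[
A_t=A_{t-1}\cup(S\cap\pre(A_{t-1}))\cup(R\cap\tau^{-1}(t)).
\]
By Lemma~\ref{lem:planes}(b) we can generate the sets $\tau^{-1}(t)$ in order. By the same lemma we can turn the sets $A_t\setminus A_{t-1}$, followed by $S\setminus A_{2\rho-2}$, into the planes of $\beta$. This takes $O(\rho)$ steps and $O(q)$ sets. The function $\alpha$ is the case $\tau=0$, and $\lambda$ takes $O(q)$ more steps. Finally, for each plane $B$ of $\lambda$ we add $B\cap\pre(S\setminus B)$ and $(S\setminus B)\cap\pre(B)$ to $D$. So a repetition takes $O(\rho)$ steps.

Apart from $O(|Y|)$ steps for the successful tests, the cost of all trials is of order
\[
\sum_{q=1}^{\log r}2^q\Bigl(1+\frac{\ell}{q}\Bigr)=O\Bigl(r+\frac{\ell r}{\log r}\Bigr).
\]
Since $\log x\le x$ for $x>0$, we have $\log(2|K|)\le3\log r+2|K|/r^3$. The cost is therefore $O(r+|K|/r^2)$. Only $O(\log n)$ sets are stored at a time. This proves~(b).

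\smallskip\noindent\textbf{Success probability.}
Let $C$ be a bottom SCC with $|C|\le r$ and $C\cap K\neq\emptyset$. Consider one trial with $\rho/2\le|C|\le\rho$.

Let $\mathcal E_1$ be the event $|C\cap R|=1$. Each vertex of $S$ lies in $R$ with probability $p=2^{-h}=1/(4\rho)$. For distinct $u,v\in S$, write the probability that a pool set does not separate them as $(1+\gamma)/2$, where $|\gamma|\le1/2$. A symmetric difference of $h$ pool sets does not separate them with probability $(1+\gamma^h)/2$. Both vertices thus lie in $R_i$ with probability $(1+\gamma^h)/4$, and
\[
\Pr[u,v\in R]\le p^2(1+2^{-h})^h\le2p^2 .
\]
With $y=p|C|\in[1/8,1/4]$ we get
\[
\Pr[\mathcal E_1]\ge|C|\,(p-2p^2|C|)=y(1-2y)\ge1/16 .
\]

Now condition on $R$. For each $u\in K$ whose ball $\Fw_S(u,3\rho)$ contains at least two vertices of $R$, fix two of them. Let $\mathcal E_2$ be the event that each of these pairs receives different values of $\tau$ in some repetition. Step~2 draws at least $\ell$ pool sets. So, whatever $R$ is, $\mathcal E_2$ fails with probability at most $|K|(3/4)^\ell\le1/2$. Hence $\Pr[\mathcal E_1\cap\mathcal E_2]\ge1/32$. Assume that both events occur.

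\emph{The set $K'$ is $2\rho$-separated.} Suppose that $u\in K$ has two vertices of $R$ in $\Fw_S(u,3\rho)$. By $\mathcal E_2$, in some repetition a vertex of this ball has a label $\lambda$ different from that of $u$. A shortest path from $u$ to that vertex has an edge whose ends have different labels. So $u\in\Bw_S(D,3\rho)$ and $u\notin K_0$. Now let $c,c'\in K'$ with $\dist_S(c,c')\le2\rho$. Some $u\in K_0$ has $\dist_S(u,c)\le\rho$. Both $c$ and $c'$ lie in $R\cap\Fw_S(u,3\rho)$, and hence $c=c'$.

\emph{The set $K'$ meets $C$.} Let $C\cap R=\{c\}$. A vertex $v\in C$ reaches no other vertex of $R$. Therefore $\alpha(v)=\dist_S(v,c)\le\rho-1$ and $\beta(v)=\alpha(v)+\tau(c)\le2\rho-2$. In each repetition $\lambda$ is thus constant on $C$, with value $\tau(c)$. As no edge of $G[S]$ leaves $C$, the set $C$ is disjoint from $D$ and from $\Bw_S(D,3\rho)$. So $\emptyset\ne C\cap K\subseteq K_0$, which gives $c\in K'$.

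By Lemma~\ref{lem:filter}(a) we have $c\in Z$. By Lemma~\ref{lem:filter}(b) every test in step~4 succeeds. The trial thus ends with $Z\subseteq Y$, and $C$ has been reported. The 64 trials all fail with probability at most $(31/32)^{64}<1/4$. This proves~(c).\qed
\end{proof}

\subsection{Randomized Algorithm}

\begin{proof}[of Theorem~\ref{thm:mecrand}]
\textbf{Correctness.}
The inner loop ends at the latest when $r\ge n$. It reports only bottom SCCs of $G[S]$, so Lemma~\ref{lem:scheme} applies. The space is dominated by the counters.

\smallskip\noindent\textbf{Symbolic steps analysis.}
For a MEC $C$, let $r_C$ be the value of $r$ when $C$ is reported. Initialization, trimming, the counters and the terms $|Y|$ of Lemma~\ref{lem:probe}(b) contribute $O(n)$ steps. A call of \textsc{Search} takes $O(n)=O(r)$ steps, by Theorem~\ref{thm:search}(a) with $s=N=n$. The values of $r$ in one outer iteration sum to less than $2r_C$, where $C$ is any MEC reported in that iteration. The total number of steps is therefore
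\begin{equation}\label{eq:total}
O\Bigl(n+\sum_{\text{calls of }\textsc{Probe}}\frac{|K|}{r^2}+\sum_{\text{MECs }C}r_C\Bigr).
\end{equation}

Fix $r$ and a vertex $v$. Whenever $v\in K$ in a call with this $r$, we have $\deg_S(v)<2r$. Unless it is the first call with this $r$, the degree of $v$ has also decreased since the previous one. So $v\in K$ in at most $2r$ of these calls. The first sum in~\eqref{eq:total} is thus at most $\sum_{r=2,4,\dots}2rn/r^2\le2n$.

For the second sum, fix a MEC $C$. Let $r_0\le2|C|$ be the least power of two with $r_0\ge\max(2,|C|)$. For a power of two $r$ with $r_0\le r<n$, the \emph{critical call for $r$} is the first call $\textsc{Probe}(S,K,r)$ in which $C$ is a bottom SCC of $G[S]$, if there is one. Whether a call is critical is determined before the call draws its random bits.

In a critical call, $K$ meets $C$. Indeed, each $v\in C$ has $\deg_S(v)\le|C|\le r$, so $C\subseteq\Low_r$. This suffices if there was no earlier call with this $r$. Otherwise let $S'\supseteq S$ be the set used in the previous such call. The set $C$ is strongly connected but is not a bottom SCC of $G[S']$, so it has an edge to $S'\setminus C$. The head of this edge is no longer in $S$. Hence $C$ meets $\pre(S'\setminus S)$.

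Let $\mathcal F_r$ be the event that the critical call for $r$ takes place and does not report $C$. By Lemma~\ref{lem:probe}(c), a critical call misses $C$ with probability at most $1/4$, conditioned on the entire past. The critical call for $2r$ is preceded, in the same outer iteration, by a call for $r$ on the same set $S$ that reports nothing. So it can take place only after $\mathcal F_r$ has occurred. By induction,
\[
\Pr[\mathcal F_{2^ir_0}]\le4^{-(i+1)}\qquad\text{whenever }2^ir_0<n.
\]

Let $r=2^ir_0$ and suppose that $r_C>r$. Then $r<n$, and the iteration that reports $C$ contains a call for $r$. So the critical call for $r$ takes place. It does not report $C$, because $C$ is reported only once. Thus $\Pr[r_C>2^ir_0]\le4^{-(i+1)}$ for all $i\ge0$, and
\[
\mathbb E[r_C]\le r_0+\sum_{i\ge0}2^{i+1}r_0\,4^{-(i+1)}=2r_0\le4|C|.
\]
The MECs are disjoint, so the second sum in~\eqref{eq:total} has expectation at most $4n$.\qed
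\end{proof}

\section{Details of Section~\ref{sec:mdps}: MDPs with Streett Objectives}\label{app:mdps}

\begin{proof}[of Proposition~\ref{prp:reach}]
If the target $T$ is empty, so is the winning set. Otherwise obtain $P'$ from $P$ by turning each vertex of $T$ into a player-1 vertex with edges to all of $V$. The operations of $P'$ take $O(1)$ steps in $P$. Namely, $\pre'(Z)=\pre(Z)\cup T$ for $Z\ne\emptyset$, and $\post'(Z)$ equals $V$ if $Z$ meets $T$ and $\post(Z)$ otherwise.

The set $T$ is an end-component of $P'$, so it lies in one MEC $M$ of $P'$. We find $M$ by Theorem~\ref{thm:mecdet} or Theorem~\ref{thm:mecrand}. It remains to show that $M$ equals the almost-sure winning set $A\supseteq T$ for reaching $T$ in $P$.

Let $v\in A\setminus T$ and fix an almost-sure winning strategy from $v$. After any history of positive probability that has not visited $T$, the strategy still wins almost surely. So every vertex visited with positive probability before $T$ lies in $A$. It follows that $v$ has a path to $T$ inside $A$, and that all successors of $v$ lie in $A$ if $v$ is random. With the new edges, $A$ is thus an end-component of $P'$ containing $T$. Hence $A\subseteq M$.

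Conversely, each vertex of $M$ has a path to $T$ inside $M$, and up to its first vertex in $T$ this path uses only edges of $P$. Let player~1 follow shortest such paths. Random vertices of $M\setminus T$ have all their successors in $M$, so the play stays in $M$ until it visits $T$. From each vertex of $M$ it visits $T$ within $n$ moves with probability at least some fixed $\eta>0$. It therefore visits $T$ almost surely, and $M\subseteq A$.\qed
\end{proof}

\end{document}
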